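\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\piv}{\mathrm{piv}}
\newcommand{\ot}{\otimes}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bR}{\mathbf R}
\newcommand{\bV}{\mathbf V}
\newcommand{\lmod}{\text{-}\mathrm{mod}}

\title[Gauge invariance of indicators]{Which Frobenius--Schur indicators of a Hopf algebra\\ are gauge invariants?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shimizu attached indicators $\nu_{n,r}$ to the regular object in the pivotal cover of the module category of a finite-dimensional Hopf algebra. He showed that $\nu_{n,1}$ is the gauge invariant of Kashina, Montgomery and Ng. We prove that in characteristic zero, for $n\ge2$, the indicator $\nu_{n,r}$ is a gauge invariant if and only if $r=0$ or $r$ divides $n$. In particular, $\Tr(S^r)$ is a gauge invariant exactly when $|r|\le2$. We also show that the order of the antipode is not a gauge invariant: any finite set of positive integers with a common factor greater than $1$ occurs among the orders of $S^2$ in a single gauge class. Our examples answer questions of Shimizu, of Negron and Ng, and of Etingof in the negative.
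\end{abstract}

\maketitle

\section{Introduction}

Hopf algebras are finite-dimensional over a field $k$, except for one auxiliary algebra in Section~\ref{s:sl2}. Two Hopf algebras $H,K$ are \emph{gauge equivalent} if $H\lmod$ and $K\lmod$ are equivalent $k$-linear monoidal categories. A \emph{gauge invariant} is a quantity that takes the same value on gauge equivalent Hopf algebras.

Shimizu \cite{Sh} introduced the pivotal cover $\mathcal C^{\piv}$ of a rigid monoidal category $\mathcal C$. Its objects are pairs $\bV=(V,\phi)$, where $\phi\colon V\to V^{**}$ is an isomorphism. Such a pair has a rotation operator $E^{(n)}_{\bV}$ on $\Hom_{\mathcal C}(\mathbf 1,V^{\ot n})$, and its indicator $\nu_{n,r}(\bV)$ is the trace of the $r$-th power of this operator. For a Hopf algebra $H$ with antipode $S$, the \emph{regular object} $\bR_H$ is the regular module with $\phi=S^2\colon H\to H=H^{**}$. We write
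\[
 \nu_{n,r}(H)=\nu_{n,r}(\bR_H^*)\qquad(n\ge1,\ r\in\Z).
\]
One has $\nu_{1,r}(H)=1$ and $\nu_{2,r}(H)=\Tr(S^r)$; see Section~\ref{s:rot}.

\subsection{What was known}
Shimizu proved that $\nu_{n,1}(H)$ is the $n$-th indicator of Kashina, Montgomery and Ng \cite[Theorem 5.7]{Sh}, which is a gauge invariant \cite[Theorem 2.2]{KMN}. For the \emph{adjoint} object, he proved that all $(n,r)$-indicators are gauge invariants \cite[Theorem 6.2]{Sh}. The same would hold for the regular object if the first question below had a positive answer.

\begin{itemize}
\item[(Q1)] (Shimizu \cite[(5.12)]{Sh}.) Does every tensor equivalence $F\colon H\lmod\to K\lmod$ satisfy $F^{\piv}(\bR_H)\cong\bR_K$?
\item[(Q2)] (Negron--Ng \cite[Question 1.1 and \S1]{NN}.) Are all the traces $\Tr(S^r)$ gauge invariants? Is the order of $S^2$ a gauge invariant?
\item[(Q3)] (Etingof; see \cite[p.~186]{RS} and \cite[\S1]{NN}.) Is $\Tr(S^{2m})=0$ whenever $S^{2m}\ne\id$?
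\end{itemize}

The best previous results, in characteristic zero, are positive answers for special classes. Shimizu settled (Q1) for semisimple Hopf algebras \cite[Proposition 5.10]{Sh}. Negron and Ng settled (Q1) and (Q2) when the Jacobson radical is a Hopf ideal (the Chevalley property) \cite{NN}. Negron settled both for the Belavin--Drinfeld twists of small quantum groups \cite[\S8]{Ne}. Radford and Schneider settled (Q3) for pointed Hopf algebras and their duals \cite{RS}.

For general $H$, the traces $\Tr(S)$ and $\Tr(S^2)$ are gauge invariants \cite{KMN,LR}, and $\ord(S^2)$ divides the quasi-exponent, which is a gauge invariant \cite{EG}. A different extension of the indicators of \cite{KMN}, through Kuperberg invariants of framed $3$-manifolds, is developed in \cite{CNW,CWZ}. To our knowledge, (Q1)--(Q3) have remained open in general.

\subsection{New results}
Our main theorem decides gauge invariance for every indicator $\nu_{n,r}(H)$.

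\begin{mainthm}\label{A}
Let $k$ be algebraically closed of characteristic zero, let $n\ge2$, and let $r\in\Z$. Then $\nu_{n,r}$ is a gauge invariant of Hopf algebras over $k$ if and only if $r=0$ or $r\mid n$. In particular, $\Tr(S^r)$ is a gauge invariant if and only if $|r|\le2$.
\end{mainthm}

The ``if'' part is a modest extension of \cite{KMN}. The main content is the converse, in which every counterexample consists of a pointed Hopf algebra and one of its twists.

\begin{mainthm}\label{B}
\leavevmode
\begin{enumerate}
\item Let $N\ge2$, let $L$ be a positive multiple of $N$, and let $k$ be any field containing a primitive $N$-th root of unity. There are gauge equivalent Hopf algebras $H,K$ over $k$, with $H$ pointed, such that
\[
 \ord(S_H^2)=N,\qquad \ord(S_K^2)=L .
\]
If $L\ne N$, no tensor equivalence $F\colon H\lmod\to K\lmod$ satisfies $F^{\piv}(\bR_H)\cong\bR_K$.
\item Let $k$ be algebraically closed of characteristic zero, and let $L_1,\dots,L_s$ be positive integers with $\gcd(L_1,\dots,L_s)>1$. There are gauge equivalent Hopf algebras $K_1,\dots,K_s$ with $\ord(S_{K_i}^2)=L_i$.
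\end{enumerate}
\end{mainthm}

\begin{mainthm}\label{C}
Let $k$ be algebraically closed of characteristic zero. For all $m,l\ge2$ there is a Hopf algebra $K$ with $\Tr(S_K^{2m})=(\dim K)/l$. In particular, $S_K^{2m}\ne\id$ and $\Tr(S_K^{2m})\ne0$.
\end{mainthm}

Thus (Q1), (Q2) and (Q3) all have negative answers. A single pair $H,K$ of dimension $1152$, defined over $\mathbb Q$, refutes all three. It satisfies
\begin{equation}\label{e:small}
 \ord(S_H)=4,\quad \ord(S_K)=12,\qquad \Tr(S_H^4)=1152,\quad \Tr(S_K^4)=576 .
\end{equation}

\subsection{Method}
A twist changes $S^2$ by conjugation with an element $\gamma$, which also plays the main role in \cite{NN}. We give a twist of a finite quotient of quantum $\mathfrak{sl}_2$ for which $S^{2N}=\id$, while $\gamma^N$ is a nontrivial central grouplike element. Being central, $\gamma^N$ does not affect the order of the antipode. We then form a wreath product and twist only one tensor factor. There $\gamma^N$ is no longer central.

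The twist is the familiar rank one quasi-$R$-matrix \cite[Chapter 4]{Lu}. The example was suggested by the twists attached to odd reflections of quantum superalgebras \cite{KT}, and by Drinfeld's formula for $uS(u)^{-1}$ in a quantum double \cite{Dr}. We verify the properties of the twist directly.

\section{Rotation operators and twists}\label{s:rot}

We often use the following fact of linear algebra.
\begin{itemize}
\item[(T)] If $\pi$ permutes the factors of $V^{\ot l}$ by an $l$-cycle, then $\Tr((f_1\ot\dots\ot f_l)\pi)$ is the trace of the product of the $f_i$, taken in the cyclic order determined by $\pi$.
\end{itemize}

\subsection{Rotation on coinvariants}
For a left $H$-module $V$, put $V_H=V/(\ker\varepsilon)V$, and write $[v]$ for the class of $v$. Since $hv\ot w=h_{(1)}\cdot(v\ot S(h_{(2)})w)$, we have
\begin{equation}\label{e:move}
 [hv\ot w]=[v\ot S(h)w]\qquad\text{in }(V\ot W)_H .
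\end{equation}
Put $C_n(H)=(H^{\ot n})_H$, and define
\[
 \rho[h_1\ot\dots\ot h_n]=[h_2\ot\dots\ot h_n\ot S^2(h_1)].
\]
This is well defined, because for $h,v\in H$ and $w\in H^{\ot(n-1)}$, equation \eqref{e:move} gives
\[
 [h_{(2)}w\ot S^2(h_{(1)}v)]=[w\ot S(h_{(2)})S^2(h_{(1)})S^2(v)]=\varepsilon(h)[w\ot S^2(v)].
\]
The operator $\rho^n$ is induced by $(S^2)^{\ot n}$, so $\rho$ is invertible.

By \cite[\S5.2 and the proof of Theorem 5.7]{Sh}, the operator $E^{(n)}_{\bR_H^*}$ is conjugate to the transpose of $\rho$ on $\Hom_H(H^{\ot n},k)=C_n(H)^*$. Hence
\[
 \nu_{n,r}(H)=\Tr(\rho^r\mid C_n(H)).
\]
The reader may take this as the definition.

Let $W_0$ denote the vector space $W$ with trivial action. The map
\begin{equation}\label{e:free}
 H\ot W_0\to H\ot W,\qquad h\ot w\mapsto h_{(1)}\ot h_{(2)}w,
\end{equation}
is an isomorphism of modules. Consequently
\begin{equation}\label{e:Cn}
 H^{\ot(n-1)}\xrightarrow{\ \sim\ }C_n(H),\qquad w\mapsto[1\ot w].
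\end{equation}
So $\nu_{1,r}(H)=1$ and $\nu_{n,0}(H)=(\dim H)^{n-1}$. For $n=2$ we have $\rho[1\ot h]=[h\ot1]=[1\ot S(h)]$. Thus $\rho$ on $C_2(H)$ is conjugate to $S$.

\begin{lemma}\label{l:factor}
Let $d=\gcd(n,r)$, $n=dn_0$ and $r=dr_0$. Then
\[
 \nu_{n,r}(H)=\nu_{n_0,r_0}(H)\,\Tr(S^{2r_0})^{d-1}.
\]
\end{lemma}

\begin{proof}
Take $W=H^{\ot(d-1)}$, and let $\theta=(S^2)^{\ot(d-1)}$ act on $W_0$. The isomorphism \eqref{e:free} commutes with $(S^2)^{\ot d}$, since $S^2$ is a Hopf automorphism. Apply it to each of the $n_0$ consecutive blocks of length $d$. This identifies $C_n(H)$ with $C_{n_0}(H)\ot W_0^{\ot n_0}$, and $\rho^d$ with $\rho\ot\kappa$, where
\[
 \kappa(w_1\ot\dots\ot w_{n_0})=w_2\ot\dots\ot w_{n_0}\ot\theta w_1 .
\]
As $\gcd(n_0,r_0)=1$, the operator $\kappa^{r_0}$ is an $n_0$-cycle composed with a tensor product of powers of $\theta$ whose exponents sum to $r_0$. By (T), $\Tr(\kappa^{r_0})=\Tr(\theta^{r_0})=\Tr(S^{2r_0})^{d-1}$.
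\end{proof}

For $a\in H$, let $R_a^{(i)}$ be right multiplication by $a$ in the $i$-th factor of $C_n(H)$. Put $R_a=R_a^{(n)}$. Then $R_{ab}=R_bR_a$, operators in different positions commute, and
\begin{equation}\label{e:shift}
 \rho R_a^{(i)}=R_a^{(i-1)}\rho\quad(2\le i\le n),\qquad
 \rho R_a^{(1)}=R^{(n)}_{S^2(a)}\rho .
\end{equation}

\subsection{Twists}
A \emph{twist} of $H$ is an invertible $J\in H\ot H$ with $(\varepsilon\ot\id)J=(\id\ot\varepsilon)J=1$ and
\begin{equation}\label{e:twist}
 (J\ot1)(\Delta\ot\id)(J)=(1\ot J)(\id\ot\Delta)(J).
\end{equation}
The Hopf algebra $H^J$ is the algebra $H$ with the same counit and with coproduct $\Delta_J=J\Delta(\cdot)J^{-1}$. The Hopf algebras gauge equivalent to $H$ are, up to isomorphism, exactly the $H^J$ \cite[Theorem 2.2]{NS}.

Suppressing sums, write $J=J'\ot J''$ and $J^{-1}=\bar J'\ot\bar J''$. The element $\beta=J'S(J'')$ has inverse $S(\bar J')\bar J''$, and the antipode of $H^J$ is $S_J=\beta S(\cdot)\beta^{-1}$; see \cite[\S2.1]{NN}. Therefore
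\begin{equation}\label{e:gamma}
 S_J^2(h)=\gamma S^2(h)\gamma^{-1},\qquad\text{where }\gamma=\beta S(\beta)^{-1}.
\end{equation}

\begin{lemma}\label{l:twist}
The rotation $\rho_J$ of $C_n(H^J)$ is conjugate to the operator $R_{\gamma^{-1}}\rho$ on $C_n(H)$.
\end{lemma}

\begin{proof}
The action of $J^{-1}$ is a module isomorphism from a tensor product formed with $\Delta_J$ to the one formed with $\Delta$. By \eqref{e:twist}, all ways of iterating it give the same isomorphism $\Psi_n$ between the two $n$-th tensor powers of $H$. It induces an isomorphism $C_n(H^J)\to C_n(H)$.

Let $h\in H$, $w\in H^{\ot(n-1)}$ and $u=\Psi_{n-1}(w)$. By \eqref{e:move},
\[
 \Psi_n[h\ot w]=[h\ot\beta^{-1}u],\qquad \Psi_n[w\ot h]=[u\ot\beta^{-1}h].
\]
Since $\beta^{-1}\gamma=S(\beta^{-1})$, we obtain
\[
 \Psi_n\rho_J[h\ot w]=[u\ot S(\beta^{-1})S^2(h)\gamma^{-1}]
 =[\beta^{-1}u\ot S^2(h)\gamma^{-1}]=R_{\gamma^{-1}}\rho\,\Psi_n[h\ot w].\qedhere
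\]
\end{proof}

\begin{lemma}\label{l:grouplike}
Suppose that $\gamma$ is grouplike in $H$. Then $S_J^{2j}(h)=\gamma^jS^{2j}(h)\gamma^{-j}$ for all $j\in\Z$. If $\gcd(n,r)=1$, then
\[
 \nu_{n,r}(H^J)=\Tr(R_{\gamma^{-r}}\,\rho^r\mid C_n(H)).
\]
\end{lemma}

\begin{proof}
We have $S^2(\gamma)=\gamma$, which gives the first claim. The operators $X_i=R^{(i)}_{\gamma^{-1}}$, $i\in\Z/n$, commute and satisfy $\rho X_i=X_{i-1}\rho$. Hence $(X_n\rho)^r=\mu\rho^r$, where $\mu$ is a Laurent monomial in the $X_i$ of total degree $r$. For any Laurent monomial $\mu'$,
\[
 \Tr(X_i\mu'\rho^r)=\Tr(\mu'\rho^rX_i)=\Tr(X_{i-r}\mu'\rho^r).
\]
Since $r$ generates $\Z/n$, the trace $\Tr(\mu\rho^r)$ depends only on the total degree of $\mu$. So we may replace $\mu$ by $X_n^r$. Now apply Lemma~\ref{l:twist}.
\end{proof}

\section{The invariant indicators}

\begin{proof}[Proof of the ``if'' part of Theorem~\ref{A}]
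The case $r=0$ follows from \eqref{e:Cn}.

Next let $r=\pm1$. For $r=1$ the following argument gives a short proof of \cite[Theorem 2.2]{KMN}. Define linear forms on $H$ by $T_\pm(a)=\Tr(R_a\rho^{\pm1})$. We claim that
\begin{equation}\label{e:cyclic}
 T_\pm(ab)=T_\pm(S^{\pm2}(b)a).
\end{equation}
Indeed, in $\Tr(R_bR_a\rho^{\pm1})$, move $R_b$ around the trace repeatedly. By \eqref{e:shift}, each passage through $\rho^{\pm1}$ changes its position by $\mp1$ modulo $n$. In positions other than $n$ it commutes with $R_a$. After $n$ passages it is back in position $n$, immediately to the right of $R_a$, and $b$ has become $S^{\pm2}(b)$. This proves \eqref{e:cyclic}.

Now
\[
 \gamma^{-1}=S^2(J'')\,S(\bar J'J')\bar J'',\qquad \gamma=J'S(\bar J''J'')\,S^2(\bar J').
\]
Lemma~\ref{l:twist}, equation \eqref{e:cyclic} and the identity $\bar J'J'\ot\bar J''J''=1\ot1$ give
\begin{align*}
 \nu_{n,1}(H^J)&=T_+(\gamma^{-1})=T_+\bigl(S(\bar J'J')\bar J''J''\bigr)=T_+(1)=\nu_{n,1}(H),\\
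 \nu_{n,-1}(H^J)&=T_-(\gamma)=T_-\bigl(\bar J'J'S(\bar J''J'')\bigr)=T_-(1)=\nu_{n,-1}(H).
\end{align*}

Finally let $r=\pm d$, where $d$ is a positive divisor of $n$. By Lemma~\ref{l:factor},
\[
 \nu_{n,r}(H)=\nu_{n/d,\pm1}(H)\Tr(S^{\pm2})^{d-1}.
\]
In characteristic zero, $\Tr(S^2)$ equals $\dim H$ if $H$ is semisimple and $0$ otherwise \cite{LR}. The same holds for $\Tr(S^{-2})$, by passing to $H^{\mathrm{op}}$. So both factors are gauge invariants.
\end{proof}

\section{A twist of quantum $\mathfrak{sl}_2$}\label{s:sl2}

Let $N\ge2$, and let $\omega\in k$ be a primitive $N$-th root of unity. Put $(j)=1+\omega+\dots+\omega^{j-1}$ and $(j)!=(1)(2)\cdots(j)$. Let $\widehat U$ be the algebra generated by $g^{\pm1},x,y$ with relations
\[
 xg=\omega gx,\qquad gy=\omega yg,\qquad xy-yx=g-g^{-1},\qquad x^N=y^N=0 .
\]
The first three relations imply
\begin{equation}\label{e:comm}
 [x,y^j]=(j)\,(y^{j-1}g-g^{-1}y^{j-1}),\qquad [x^j,y]=(j)\,(gx^{j-1}-x^{j-1}g^{-1}).
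\end{equation}
The algebra $\widehat U$ is an infinite-dimensional Hopf algebra, with $g$ grouplike and
\[
 \Delta x=x\ot g+1\ot x,\quad \Delta y=y\ot1+g^{-1}\ot y,\quad S(x)=-xg^{-1},\quad S(y)=-gy .
\]
It has the basis $y^ig^sx^j$, where $0\le i,j<N$ and $s\in\Z$. These facts are standard. The first three relations define $U_q(\mathfrak{sl}_2)$ with $q^2=\omega^{-1}$ and one generator rescaled, which is an iterated Ore extension \cite[VI.1, VII.1]{Ka}. There $x^N$ and $y^N$ are central by \eqref{e:comm}, and skew-primitive by the quantum binomial theorem.

The element $g^N$ is central. The automorphism $S^2$ is $h\mapsto ghg^{-1}$, and it has order $N$. Put
\[
 \exp_\omega(t)=\sum_{j=0}^{N-1}\frac{t^j}{(j)!},\qquad J=\exp_\omega(x\ot y).
\]

\begin{proposition}\label{p:sl2}
The element $J$ is a twist of $\widehat U$. It satisfies $S_J^2(h)=g^{-1}hg$ and
\[
 \gamma=g^{2N-2}.
\]
\end{proposition}

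\begin{proof}
\emph{Step 1: the twist equation.} The element $J$ satisfies the counit conditions and commutes with $g\ot g$. It is invertible because $J-1$ is nilpotent. Moreover
\begin{equation}\label{e:intertwine}
 J\,\Delta(x)=(x\ot g^{-1}+1\ot x)J,\qquad J\,\Delta(y)=(y\ot1+g\ot y)J .
\end{equation}
To check the first identity, compare the terms with first factor $x^j$. To check the second, compare the terms with second factor $y^j$. For $1\le j<N$ the resulting equations are exactly \eqref{e:comm}, and for $j=0$ they are trivial.

If $YX=\omega XY$ and $X^iY^j=0$ whenever $i+j\ge N$, the quantum binomial theorem gives $\exp_\omega(X+Y)=\exp_\omega(X)\exp_\omega(Y)$. These hypotheses hold for both pairs $(X,Y)$ and $(Y,Z)$, where
\[
 X=1\ot x\ot y,\qquad Y=x\ot g^{-1}\ot y,\qquad Z=x\ot y\ot1 .
\]
Using \eqref{e:intertwine} for the first equality, we get
\begin{align*}
 (J\ot1)(\Delta\ot\id)(J)&=\exp_\omega(X+Y)\exp_\omega(Z)=\exp_\omega(X)\exp_\omega(Y)\exp_\omega(Z)\\
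 &=\exp_\omega(X)\exp_\omega(Y+Z)=(1\ot J)(\id\ot\Delta)(J).
\end{align*}

\emph{Step 2: $g^2\gamma$ is central.} The element $g$ remains grouplike in $\widehat U^J$. By \eqref{e:intertwine}, $S_J(x)=-xg$ and $S_J(y)=-g^{-1}y$. Hence $S_J^2(h)=g^{-1}hg$ for all $h$. Comparing with \eqref{e:gamma} shows that $g\gamma g$ is central. In particular it equals its conjugate $g^2\gamma$.

\emph{Step 3: a faithful module.} Let $V=\widehat U/\widehat Ux$, and let $v$ be the class of $1$. The vectors $y^ig^sv$, with $0\le i<N$ and $s\in\Z$, form a basis of $V$. For every Laurent polynomial $f$ we have $xf(g)v=0$. So \eqref{e:comm} gives
\[
 xy^jf(g)v=(j)\,y^{j-1}(g-\omega^{1-j}g^{-1})f(g)v .
\]
By induction,
\begin{equation}\label{e:verma}
 x^jy^jf(g)v=(j)!\,\pi_j(g)f(g)v,\qquad \pi_j(g)=\prod_{i=1}^j(g-\omega^{1-i}g^{-1}).
\end{equation}
Let $u=\sum_{i,j}y^if_{ij}(g)x^j$ be a nonzero element of $\widehat U$. Take the least $j$ for which some $f_{ij}$ is nonzero. Then $uy^jv=(j)!\sum_iy^if_{ij}(g)\pi_j(g)v\ne0$. Thus $V$ is faithful.

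\emph{Step 4: the value of $\gamma$.} We have $\beta=\sum_{j<N}x^jS(y)^j/(j)!$. Therefore
\[
 S(\beta)v=\sum_{j<N}\frac{S^2(y)^jS(x)^j}{(j)!}\,v=v,
\]
and so $\gamma v=\beta v$. Also $S(y)^j=(-1)^j\omega^{j(j+1)/2}y^jg^j$. By \eqref{e:verma},
\[
 \beta v=\sum_{j=0}^{N-1}\prod_{i=1}^j(-\omega^ig)(g-\omega^{1-i}g^{-1})\,v=\sum_{j=0}^{N-1}\omega^jQ_j\,v,
 \qquad Q_j=\prod_{i=0}^{j-1}(1-\omega^ig^2).
\]
Now $\omega^jQ_j=g^{-2}(Q_j-Q_{j+1})$, while $Q_0=1$ and $Q_N=1-g^{2N}$. The sum telescopes, giving $\gamma v=g^{2N-2}v$.

The central element $g^2\gamma-g^{2N}$ therefore kills the generator $v$, and hence all of $V$. By Step 3 it is zero.
\end{proof}

For a positive multiple $M$ of $N$, put $U(N,M)=\widehat U/(g^M-1)$. This Hopf algebra has dimension $N^2M$. It is pointed, being generated by grouplike and skew-primitive elements. In it $g$ has order $M$ and $S^2$ has order $N$, and Proposition~\ref{p:sl2} holds for the image of $J$. In particular:
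\begin{equation}\label{e:choice}
 \text{if $N\mid L$ and $M=(2N-2)L$, then $\gamma\in U(N,M)$ is grouplike of order $L$.}
\end{equation}

\section{Wreath products: proofs of Theorems \ref{B} and \ref{C}}

Let $l\ge1$, and let the cyclic group $\Gamma$ of order $l$ permute the factors of $H^{\ot l}$ cyclically. Put
\[
 H\wr l=H^{\ot l}\rtimes k\Gamma .
\]
This Hopf algebra contains $H^{\ot l}$ as a Hopf subalgebra. Each $\sigma\in\Gamma$ is grouplike, and $\sigma b=\sigma(b)\sigma$ for $b\in H^{\ot l}$. We have $S^2(b\sigma)=S^2(b)\sigma$. If $H$ is pointed, so is $H\wr l$.

We embed $H$ in $H\wr l$ as the \emph{first} tensor factor, writing $a_1=a\ot1\ot\dots\ot1$. A twist $J$ of $H$ thereby becomes a twist of $H\wr l$, again denoted by $J$. Its element \eqref{e:gamma} is $\gamma_1$.

\begin{proposition}\label{p:order}
Suppose that $\gamma$ is grouplike in $H$. The square of the antipode has order $\ord(S_H^2)$ on $H\wr2$, and order $\operatorname{lcm}(\ord(S_H^2),\ord\gamma)$ on $(H\wr2)^J$.
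\end{proposition}

\begin{proof}
The first claim is clear. For the second, Lemma~\ref{l:grouplike} gives $S_J^{2j}(h)=\gamma_1^jS^{2j}(h)\gamma_1^{-j}$. This is the identity if $S_H^{2j}=\id$ and $\gamma^j=1$. Conversely, let $\tau$ generate $\Gamma$. Then
\[
 S_J^{2j}(1\ot h)=1\ot S_H^{2j}(h),\qquad S_J^{2j}(\tau)=(\gamma^j\ot\gamma^{-j})\,\tau .
\]
So $S_J^{2j}=\id$ forces both conditions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
(1) Take $H=U(N,(2N-2)L)\wr2$ and $K=H^J$. By \eqref{e:choice} and Proposition~\ref{p:order}, the two orders are $N$ and $L$.

Suppose that $F^{\piv}(\bR_H)\cong\bR_K$ for some tensor equivalence $F$. Since $F^{\piv}$ is strong monoidal, also $F^{\piv}(\bR_H^*)\cong\bR_K^*$. By \cite[Theorem 5.2]{Sh}, a tensor equivalence conjugates $E^{(n)}_{\bV}$ into $E^{(n)}_{F^{\piv}(\bV)}$. Taking $n=2$ and $\bV=\bR_H^*$, we find that $S_H$ and $S_K$ are conjugate linear operators. Hence $L=N$.

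(2) Put $N=\gcd(L_1,\dots,L_s)$, and let $(H_i,J_i)$ be the example just constructed for $(N,L_i)$. Let $K_i$ be $H_1\ot\dots\ot H_s$ twisted by $J_i$ in the $i$-th factor. The $K_i$ are gauge equivalent, and $\ord(S_{K_i}^2)=\operatorname{lcm}(N,L_i)=L_i$.
\end{proof}

From now on, $k$ is algebraically closed of characteristic zero. For $m\in\Z$, call a Hopf algebra $H$ with a twist $J$ an \emph{$m$-pair} if
\[
 S^{2m}=\id,\qquad \gamma\text{ is grouplike in }H,\qquad \gamma^m\ne1 .
\]
Pointed $m$-pairs exist whenever $|m|\ge2$: take $N=|m|$ and $L=2N$ in \eqref{e:choice}. If $(H,J)$ is an $m$-pair, then so is $(H\wr l,J)$.

We also use the following fact.
\begin{itemize}
\item[(G)] If $z\ne1$ is grouplike, then left and right multiplication by $z$ on $H$ have trace zero.
\end{itemize}
It holds because $H$ is free as a left and as a right module over $k\langle z\rangle$ \cite{NZ}.

\begin{lemma}\label{l:even}
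Let $(H,J)$ be an $m$-pair, and put $D=\dim H$. Then
\[
 \Tr(S^{2m}\mid H\wr l)=lD^l,\qquad \Tr(S_J^{2m}\mid H\wr l)=\Tr(S_J^{2m}\mid H)\,D^{l-1}.
\]
\end{lemma}

\begin{proof}
The first operator is the identity. The second is conjugation by $z_1$, where $z=\gamma^m$. It preserves each subspace $H^{\ot l}\sigma$, and acts there by $b\sigma\mapsto z_1b\,\sigma(z_1)^{-1}\sigma$. For $\sigma=1$ the trace is $\Tr(S_J^{2m}\mid H)D^{l-1}$. For $\sigma\ne1$ the operator is a tensor product whose first factor is left multiplication by $z$, so its trace is zero by (G).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Take the $m$-pair $(U,J)$ given by \eqref{e:choice} with $N=m$ and $L=2m$. By Proposition~\ref{p:sl2}, $S_J^{2m}=\id$ on $U$. For $K=(U\wr l)^J$, Lemma~\ref{l:even} gives
\[
 \Tr(S_K^{2m})=(\dim U)^l=(\dim K)/l.\qedhere
\]
\end{proof}

For the example \eqref{e:small}, take $U=U(2,6)$, of dimension $24$. Here $\omega=-1$ and $J=1+x\ot y$, and $\gamma=g^2$ has order $3$. Put $H=U\wr2$ and $K=H^J$. By Proposition~\ref{p:order}, the squares of the antipodes have orders $2$ and $6$. The antipodes themselves have even order, since the algebra is noncommutative. The traces come from Lemma~\ref{l:even} with $m=l=2$.

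\section{The non-invariant indicators}

Let $\varphi$ be Euler's function. Zeroth powers are understood to be $1$.

\begin{proposition}\label{p:wreath}
Let $n\ge1$ and $\gcd(n,r)=1$. For $a\in H$ and $e\ge1$, put
\[
 P_e(a)=\Tr(R_a\rho^{re}\mid C_n(H)).
\]
Then
\[
 \Tr\bigl(R_{a_1}\rho^r\mid C_n(H\wr l)\bigr)=\sum_{e\mid\gcd(n,l)}\varphi(e)\,P_e(a)\,P_e(1)^{l/e-1}.
\]
\end{proposition}

\begin{proof}
Put $B=H^{\ot l}$. Taking coinvariants first for $B$ and then for $\Gamma$ gives
\[
 C_n(H\wr l)=\bigl(C_n(B)\ot k[\Gamma^n]\bigr)_\Gamma .
\]
Here $b_1t_1\ot\dots\ot b_nt_n$, with $b_i\in B$ and $t_i\in\Gamma$, corresponds to $[b_1\ot\dots\ot b_n]\ot t$, where $t=(t_1,\dots,t_n)$. On $C_n(B)\ot k[\Gamma^n]$ we have the following operators.
\begin{itemize}
\item An element $\sigma\in\Gamma$ acts by $\sigma^{\ot n}$ on $C_n(B)$, and multiplies every $t_i$ by $\sigma$.
\item The rotation lifts to the rotation $\rho_B$ of $C_n(B)$, tensored with the cyclic shift of $t$.
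\item The operator $R_{a_1}$ lifts to the operator acting on the summand $C_n(B)\ot t$ by $R_{t_n(a_1)}$.
\end{itemize}
Both lifts commute with $\Gamma$. So the required trace is
\[
 \frac1l\sum_{\sigma\in\Gamma}\Tr\bigl(R_{a_1}\rho^r\sigma\mid C_n(B)\ot k[\Gamma^n]\bigr).
\]

The operator $R_{a_1}\rho^r\sigma$ preserves the summand indexed by $t$ when $t_i=\sigma t_{i+r}$ for all $i\in\Z/n$. The other summands do not contribute to its trace. Since $r$ generates $\Z/n$, these equations have exactly $l$ solutions if $\sigma^n=1$, and none otherwise.

Let $\sigma$ have order $e\mid n$, and let $t$ be a solution. Its contribution is the trace of $R_{t_n(a_1)}\rho_B^r\sigma^{\ot n}$ on $C_n(B)=C_n(H)^{\ot l}$. Under this identification, $\rho_B$ is $\rho^{\ot l}$, and $\sigma^{\ot n}$ permutes the $l$ factors in $l/e$ cycles of length $e$. The operator $R_{t_n(a_1)}$ is $R_a$ on one factor and the identity on the others. By (T), the cycle containing that factor contributes $P_e(a)$, and every other cycle contributes $P_e(1)$. Finally, $\Gamma$ has $\varphi(e)$ elements of order $e$ for each $e\mid l$.
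\end{proof}

\begin{proof}[Proof of the ``only if'' part of Theorem~\ref{A}]
Suppose that $n\ge2$, $r\ne0$ and $r\nmid n$. Write $d=\gcd(n,r)$, $n=dn_0$ and $r=dr_0$. Then $|r_0|\ge2$, so there is a pointed $r_0$-pair $(H,J)$. Put $D=\dim H$ and $z=\gamma^{-r_0}\ne1$. Define $P_e$ as in Proposition~\ref{p:wreath}, using $(n_0,r_0)$. That proposition and Lemma~\ref{l:grouplike} give
\begin{equation}\label{e:two}
\begin{aligned}
 \nu_{n_0,r_0}(H\wr l)&=\sum_{e\mid\gcd(n_0,l)}\varphi(e)P_e(1)^{l/e},\\
 \nu_{n_0,r_0}\bigl((H\wr l)^J\bigr)&=\sum_{e\mid\gcd(n_0,l)}\varphi(e)P_e(z)P_e(1)^{l/e-1}.
\end{aligned}
\end{equation}
Since $S^{2r_0}=\id$, we have $\rho^{r_0n_0}=\id$ on $C_{n_0}(H)$. Therefore $P_{n_0}(1)=D^{n_0-1}\ne0$.

\emph{Case $d=1$.} Here $n_0=n\ge2$. Under \eqref{e:Cn}, the operator $R_z$ is right multiplication by $z$ on the last factor of $H^{\ot(n-1)}$. By (G), $P_n(z)=\Tr(R_z)=0$, so $P_n(z)\ne P_n(1)$.

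Let $l$ be the least positive divisor of $n$ with $P_l(z)\ne P_l(1)$. In \eqref{e:two} the terms with $e<l$ agree. Hence
\[
 \nu_{n,r}(H\wr l)-\nu_{n,r}\bigl((H\wr l)^J\bigr)=\varphi(l)\bigl(P_l(1)-P_l(z)\bigr)\ne0 .
\]

\emph{Case $d>1$.} Let $l$ be the least positive divisor of $n_0$ with $P_l(1)\ne0$, and put $A=H\wr l$. By \eqref{e:two}, $\nu_{n_0,r_0}(A)=\varphi(l)P_l(1)\ne0$. Since $(A,J)$ is an $r_0$-pair, Lemma~\ref{l:factor} gives
\[
 \nu_{n,r}(A)=\nu_{n_0,r_0}(A)(\dim A)^{d-1}\ne0 .
\]
If $\nu_{n,r}(A^J)\ne\nu_{n,r}(A)$, we are done. So assume that they are equal.

Choose a prime $p\nmid n_0$, and apply \eqref{e:two} to the pair $(A,J)$ with $p$ in place of $l$. Only $e=1$ occurs. Together with Lemma~\ref{l:grouplike}, this gives
\[
 \nu_{n_0,r_0}(A\wr p)=\nu_{n_0,r_0}(A)^p,\qquad
 \nu_{n_0,r_0}\bigl((A\wr p)^J\bigr)=\nu_{n_0,r_0}(A^J)\,\nu_{n_0,r_0}(A)^{p-1}.
\]
Now apply Lemma~\ref{l:factor}, and Lemma~\ref{l:even} with $m=r_0$. We obtain
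\[
 \nu_{n,r}(A\wr p)=p^{d-1}\nu_{n,r}(A)^p,\qquad
 \nu_{n,r}\bigl((A\wr p)^J\bigr)=\nu_{n,r}(A^J)\,\nu_{n,r}(A)^{p-1}=\nu_{n,r}(A)^p .
\]
These two numbers differ, because $d>1$ and $\nu_{n,r}(A)\ne0$.

In both cases $\nu_{n,r}$ is not a gauge invariant. The statement about $\Tr(S^r)$ is the case $n=2$.
\end{proof}

\section{Concluding remarks}

In each pair of examples, one Hopf algebra is pointed, so its dual has the Chevalley property. Hence the hypothesis in the theorems of Negron and Ng \cite{NN} cannot be replaced by its dual.

By \cite{EG}, only finitely many orders of $S^2$ occur in a gauge class, so finiteness in Theorem~\ref{B}(2) is necessary. We do not know whether the common factor is necessary, that is, whether the squared antipodes of two gauge equivalent non-semisimple Hopf algebras in characteristic zero can have coprime orders.

\begin{thebibliography}{KMN}

\bibitem[CNW]{CNW} L.~Chang, S.-H.~Ng and Y.~Wang, \emph{Generalizations of Frobenius--Schur indicators from Kuperberg invariants}, arXiv:2506.07409.

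\bibitem[CWZ]{CWZ} L.~Chang, Y.~Wang and S.~Zhai, \emph{On the gauge invariance of the Kuperberg invariant of certain high genus framed 3-manifolds}, arXiv:2601.19485.

\bibitem[Dr]{Dr} V.~G.~Drinfeld, \emph{On almost cocommutative Hopf algebras}, Leningrad Math. J. 1 (1990), 321--342.

\bibitem[EG]{EG} P.~Etingof and S.~Gelaki, \emph{On the quasi-exponent of finite-dimensional Hopf algebras}, Math. Res. Lett. 9 (2002), 277--287.

\bibitem[KMN]{KMN} Y.~Kashina, S.~Montgomery and S.-H.~Ng, \emph{On the trace of the antipode and higher indicators}, Israel J. Math. 188 (2012), 57--89; arXiv:0910.1628.

\bibitem[Ka]{Ka} C.~Kassel, \emph{Quantum Groups}, Graduate Texts in Mathematics 155, Springer, 1995.

\bibitem[KT]{KT} S.~Khoroshkin and V.~Tolstoy, \emph{Twisting of quantum (super)algebras. Connection of Drinfeld's and Cartan--Weyl realizations for quantum affine algebras}, arXiv:hep-th/9404036.

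\bibitem[LR]{LR} R.~G.~Larson and D.~E.~Radford, \emph{Finite dimensional cosemisimple Hopf algebras in characteristic 0 are semisimple}, J. Algebra 117 (1988), 267--289; and \emph{Semisimple cosemisimple Hopf algebras}, Amer. J. Math. 110 (1988), 187--195.

\bibitem[Lu]{Lu} G.~Lusztig, \emph{Introduction to Quantum Groups}, Birkh\"auser, 1993.

\bibitem[Ne]{Ne} C.~Negron, \emph{Small quantum groups associated to Belavin--Drinfeld triples}, arXiv:1701.00283.

\bibitem[NN]{NN} C.~Negron and S.-H.~Ng, \emph{Gauge invariants from the powers of antipodes}, Pacific J. Math. 291 (2017), 439--460; arXiv:1609.00994.

\bibitem[NS]{NS} S.-H.~Ng and P.~Schauenburg, \emph{Central invariants and higher indicators for semisimple quasi-Hopf algebras}, Trans. Amer. Math. Soc. 360 (2008), 1839--1860.

\bibitem[NZ]{NZ} W.~D.~Nichols and M.~B.~Zoeller, \emph{A Hopf algebra freeness theorem}, Amer. J. Math. 111 (1989), 381--385.

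\bibitem[RS]{RS} D.~E.~Radford and H.-J.~Schneider, \emph{On the even powers of the antipode of a finite-dimensional Hopf algebra}, J. Algebra 251 (2002), 185--212.

\bibitem[Sh]{Sh} K.~Shimizu, \emph{The pivotal cover and Frobenius--Schur indicators}, J. Algebra 428 (2015), 357--402; arXiv:1309.4539.

\end{thebibliography}

\end{document}
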